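\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{A Short Proof of the Existence of Metastable Distributions for Semi-Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koralov and Mohammed Imtiyas proved that a completely asymptotically regular family of semi-Markov processes has a limiting distribution at each time scale lying between two consecutive members of a finite list of thresholds. We give a short proof of their theorem that uses no hierarchy of clusters. At an independent exponential time, the distribution of the process is asymptotically the absorption law of a finite Markov chain, and Gaussian elimination for this chain yields the thresholds and the limits. A Tauberian argument then replaces the exponential time by a deterministic one.
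\end{abstract}

\noindent 2020 Mathematics Subject Classification Numbers: 60K15, 60J27, 40E05.

\medskip
\noindent Keywords: Semi-Markov Processes, Metastable Distributions, Asymptotic Regularity, Laplace Transform, Renewal Equation.

\section{Introduction.}\label{intro}

This paper contains a new proof of the main theorem of Koralov and Mohammed Imtiyas \cite{KM}, which concerns semi-Markov processes depending on a small parameter $\eps$. Such a process appears when a randomly perturbed system with several stable invariant sets is recorded only upon its arrival near a new set; see \cite{FW} for the background and Section~3 of \cite{KM} for examples. The law of the process at time $t(\eps)$ may have different limits as $\eps\downarrow0$, according to the growth of $t(\eps)$. These limits are the metastable distributions.

For finite Markov chains, their study goes back to Freidlin's hierarchy of cycles \cite{F}. General results, under regularity conditions on the transition rates, are due to Landim and Xu \cite{LX} and to Freidlin and Koralov \cite{FK}; see also Betz and Le Roux \cite{BL} for discrete time. The setting of \cite{KM} has two additional difficulties. The transition times are not exponential. Also, each state is replaced by a set of points, and the transition law varies slightly over this set, so small errors are made at each of an unbounded number of steps.

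Here is that setting. A metric space $S$ is partitioned into Borel sets $S_1,\dots,S_M$. For each $\eps>0$, a Markov kernel $Q^\eps$ from $S$ to $S\times[0,\infty)$ is given. Under $\PP_x$, the sequence $(\bX_n,\bT_n)$ starts at $(x,0)$, and the conditional law of $(\bX_{n+1},\bT_{n+1})$ given the preceding terms is $Q^\eps(\bX_n,\cdot)$. With $\sigma_n=\bT_0+\dots+\bT_n$, the current position and the next position at time $t$ are
\[
X_t=\bX_n,\qquad \hat X_t=\bX_{n+1}\qquad\text{for }\sigma_n\le t<\sigma_{n+1}.
\]
The problem is to find the limit of $\PP_x(X_{t(\eps)}\in S_j,\ \hat X_{t(\eps)}\in S_{j'})$.

The only earlier solution known to us is that of \cite{KM}. It enlarges the state space and builds a hierarchy of clusters. It then shows that the process on the clusters of each rank inherits all the assumptions, which requires two moments of the exit times and their exponential limit law. Finally, it applies several parameter-dependent ergodic theorems along the hierarchy.

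We need none of these constructions. We first observe the process at an independent exponential time. Averaging the kernel over the points visited in each $S_i$ gives a chain with $M$ transient states whose absorption law is the desired distribution, up to $o(1)$. This law can be computed without subtractions, so the small errors do not accumulate, and the computation produces the time scales. We then remove the exponential time by crossing the time scales one at a time. At each of them, a limiting renewal equation excludes oscillations. Apart from standard textbook facts, the only result we quote is a classical theorem of Wiener on convolutions. In exchange, we do not obtain the information on exit times from clusters that the hierarchy provides.

The individual tools have a history. Resolvents are the basis of the approach to metastability of Landim, Marcondes and Seo \cite{LMS}. Averaging a kernel against an occupation measure is a familiar device in Markov decision theory, in the spirit of \cite{DS}. Subtraction-free elimination is due to Grassmann, Taksar and Heyman \cite{GTH}, and stability under small relative errors is well known (\cite{OC}, \cite[Chapter~6]{FW}). Silvestrov \cite{Si} removes states one at a time, within a class of asymptotically comparable functions, to study hitting times of finite perturbed semi-Markov processes. Lemma~\ref{renewal} is a matrix variant of the Choquet--Deny theorem \cite{CD}, used as in the proof of the renewal theorem in \cite[Chapter~XI]{Fe}. Bounding the wait for the next transition and restarting the process shortly before the observation time are ideas also used in Section~7 of \cite{KM}.

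Section~\ref{assum} gives the assumptions and the theorem. Section~\ref{resid} estimates the time left until the next transition, and Section~\ref{finite} deals with finite chains. In Section~\ref{expo}, we define the time scales and find the limits at exponential times. Section~\ref{ren} contains the lemma on renewal equations, and the proof is completed in Section~\ref{main}.

\section{Assumptions and statement of the theorem.}\label{assum}

We usually omit $\eps$ from the notation. For nonnegative functions of $\eps$, the relation $u\ll v$ means that $u/v\to0$, and $u\sim v$ means that $u=(1+o(1))v$, as $\eps\downarrow0$. In particular, $0\sim0$. The indicator of an event is denoted by $\chi(\cdot)$.

We assume that there is a set $\cE$ of pairs $(l,m)$ with $l\neq m$, called edges, such that, for all $x\in S_l$ and $\eps>0$, the probability $\PP_x(\bX_1\in S_m)$ is positive if and only if $(l,m)\in\cE$. For an edge $a=(l,m)$ and $x\in S_l$, denote this probability by $P(x,a)$. Let $T(x,a)$ have the law of $\bT_1$ under $\PP_x(\,\cdot\mid\bX_1\in S_m)$. We assume that there are positive functions $P_a$ and $\tau_a$ of $\eps$ such that the following hold for each edge $a=(l,m)$.

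\begin{itemize}
\item[(a)] $P(x,a)\sim P_a$ uniformly in $x\in S_l$.

\item[(b)] $\EE\, T(x,a)\sim\tau_a$ uniformly in $x\in S_l$, and $\mathrm{Var}\,T(x,a)\le C\tau_a^2$ for a constant $C$, all $x\in S_l$, and all small $\eps$.

\item[(c)] For each bounded continuous function $F$ on $[0,\infty)$,
\[
\EE F(T(x,a)/\tau_a)-\EE F(T(x',a)/\tau_a)\to0\quad\text{uniformly in }x,x'\in S_l.
\]

\item[(d)] No limit in distribution of $T(x_n,a)/\tau_a$, taken along sequences $\eps_n\downarrow0$ and $x_n\in S_l$, has an atom.

\item[(e)] (Complete asymptotic regularity.) For all $r\ge1$ and all edges $b,a_1,b_1,\dots,a_r,b_r$, the function
\[
\frac{P_{a_1}}{P_{b_1}}\cdots\frac{P_{a_r}}{P_{b_r}}\cdot\frac{\tau_a}{\tau_b}
\]
has a limit in $[0,\infty]$.
\end{itemize}

\begin{theorem}\label{thm}
Under assumptions (a)--(e), there are time scales (functions of $\eps$)
\[
0=\ft_0\ll\ft_1\ll\dots\ll\ft_K=\infty
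\]
and probability measures $\mu_{i,k}$, $1\le i\le M$, $1\le k\le K$, on $\{(j,j'):j\ne j'\}$ such that, whenever $\ft_{k-1}\ll t(\eps)\ll\ft_k$,
\[
\lim_{\eps\downarrow0}\PP_x\big(X_{t(\eps)}\in S_j,\ \hat X_{t(\eps)}\in S_{j'}\big)=\mu_{i,k}(j,j')
\]
uniformly in $x\in S_i$, for all $i$ and all $j\neq j'$.
\end{theorem}

\begin{remark}
This is Theorem~2.3 of \cite{KM}, with time scales that do not depend on $i$. Conditions (a)--(e) are the assumptions of that theorem, except that we do not require the sets $S_i$ to communicate. In \cite{KM}, condition (c) is first displayed without the expectation signs; it is used there in the form given above.
\end{remark}

In the proofs, $\eps$ runs through an arbitrary sequence tending to zero, and starting points and times are allowed to depend on $\eps$. A limit that holds for all such choices is automatically uniform. The time scales and the measures will not depend on the sequence.

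\section{The time left until the next transition.}\label{resid}

We call $[\sigma_n,\sigma_{n+1})$ the $n$th sojourn, and we say that it has type $a=(l,m)$ if $\bX_n\in S_l$ and $\bX_{n+1}\in S_m$. Given the chain up to step $n$ and the type $a$, the length of this sojourn has the law of $T(\bX_n,a)$. Let $Y_r$ be the type of the sojourn containing the time $r$, and let $\rho_r$ be the time from $r$ to its end. Thus Theorem~\ref{thm} is a statement about the law of $Y_t$.

\begin{lemma}\label{wait}
For each edge $a$,
\[
\lim_{L\to\infty}\ \limsup_{\eps\downarrow0}\ \sup_{x\in S,\,r\ge0}\PP_x\big(Y_r=a,\ \rho_r/\tau_a\notin[1/L,L]\big)=0.
\]
\end{lemma}

\begin{proof}
Let $a=(l,m)$. By (b), $\PP(T(y,a)/\tau_a\ge u)\le C_1/u^2$ for a constant $C_1$, all $y\in S_l$, and small $\eps$. Put
\[
\omega_\eps(\delta)=\sup_{y\in S_l,\,u\ge0}\PP\big(u\le T(y,a)/\tau_a\le u+\delta\big).
\]
Then
\begin{equation}\label{spread}
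\lim_{\delta\downarrow0}\limsup_{\eps\downarrow0}\omega_\eps(\delta)=0.
\end{equation}
Otherwise, along some sequence, intervals of vanishing length would carry probability bounded away from zero. By the tail bound, these intervals stay bounded and the laws are tight, so some limit law would have an atom, contrary to (d).

Fix $c>0$ with $\omega_\eps(c)\le1/2$ for small $\eps$, and consider the sojourns of type $a$ that begin in a given time interval of length $c\tau_a$. Each is longer than $c\tau_a$ with conditional probability at least $1/2$, and at most one of them can be that long. Hence their expected number is at most $2$. In particular, for small $\eps$, the expected number of transitions before time $t$ grows at most linearly in $t$, and the process is defined for all times.

A sojourn that begins at $r-u\tau_a$ produces the event in the lemma only if its length, divided by $\tau_a$, exceeds $u+L$ or lies in $[u,u+1/L]$. Summing over the ranges $jc\le u\le(j+1)c$, we bound the probability of this event by
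\[
2\sum_{j\ge0}\left(\frac{C_1}{(jc+L)^2}+\min\Big(\omega_\eps(1/L),\frac{C_1}{(jc)^2}\Big)\right).
\]
The lemma follows from \eqref{spread} and dominated convergence.
\end{proof}

\begin{corollary}\label{cor}
Let $\theta$ be a positive function of $\eps$ such that each ratio $\tau_a/\theta$ has a limit in $[0,\infty]$. Then
\[
\gamma(u)=\limsup_{\eps\downarrow0}\ \sup_{x\in S,\,r\ge0}\PP_x(u\le\rho_r/\theta\le3u)
\]
tends to zero both as $u\downarrow0$ and as $u\to\infty$.
\end{corollary}

\begin{proof}
Split the event according to the value $a$ of $Y_r$ and apply Lemma~\ref{wait}. If $\tau_a/\theta$ tends to $0$ or $\infty$, the contribution of $a$ is zero for each $u>0$. Otherwise, it vanishes as $u\downarrow0$ or $u\to\infty$.
\end{proof}

\section{Absorption probabilities for finite Markov chains.}\label{finite}

Let $\cA$ consist of zero and of all positive functions of $\eps$ that are equivalent, in the sense of $\sim$, to a product $c\prod_{s=1}^rP_{a_s}/P_{b_s}$ with a constant $c>0$. Let $\cB$ consist of the functions $\alpha\tau_a$ with $\alpha\in\cA$ and $a\in\cE$. By (e), the ratio of two nonzero functions from the same class has a limit in $[0,\infty]$. Their sum is therefore equivalent to a constant multiple of one of them, so both classes are closed under addition. They are also closed under multiplication and division by nonzero elements of $\cA$. Finally, $P_a\in\cA$ for each edge $a=(l,m)$, since (a) gives $P_a\sim(\sum_bP_b/P_a)^{-1}$, where $b$ runs over the edges that start at $l$.

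Consider a chain with a finite set $V$ of transient states and with $\cE$ as the set of absorbing states. It is specified by weights $w_{lv}\ge0$, where $l\in V$ and $v\in(V\setminus\{l\})\cup\cE$, such that $\sum_{a\in\cE}w_{la}>0$ for every $l$. The chain jumps from $l$ to $v$ with probability $w_{lv}/w_l$, where $w_l=\sum_vw_{lv}$. Let $\pi_{la}$ be the probability of absorption at $a$ when starting from $l$.

A state $m\in V$ can be eliminated by skipping the visits to $m$ and then ignoring the steps from a state to itself. The resulting chain, with transient states $V\setminus\{m\}$, has the weights
\begin{equation}\label{elim}
w'_{lv}=w_{lv}+\frac{w_{lm}w_{mv}}{w_m},\qquad l\ne m,\quad v\ne l,m.
\end{equation}
It has the same absorption probabilities $\pi_{la}$ for $l\ne m$, and
\begin{equation}\label{back}
\pi_{ma}=\frac{w_{ma}}{w_m}+\sum_{l\in V\setminus\{m\}}\frac{w_{ml}}{w_m}\,\pi_{la}.
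\end{equation}

\begin{lemma}\label{alg}
(i) If two families of weights satisfy $w_{lv}\sim\tilde w_{lv}$ for all $l,v$, then their absorption probabilities satisfy $\pi_{la}\sim\tilde\pi_{la}$.

(ii) Let $\alpha_{lv}\in\cA$ and $\beta_{lv}\in\cB$, where $\beta_{lv}=0$ for $v\in V$ and $\sum_{a\in\cE}(\alpha_{la}+\beta_{la})>0$ for every $l$. There is a finite set $\Theta\subset\cB\setminus\{0\}$ with the following property. Suppose that
\[
w_{lv}\sim\alpha_{lv}+\beta_{lv}/h,
\]
where $h=h(\eps)>0$ satisfies $\theta\ll h$ or $\theta\gg h$ for each $\theta\in\Theta$. Then each $\pi_{la}$ has a limit, which depends on $w$ and $h$ only through the set $\{\theta\in\Theta:\theta\ll h\}$.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. Part (i) holds because \eqref{elim} and \eqref{back} involve no subtractions.

For (ii), put $\alpha_l=\sum_v\alpha_{lv}$ and $\beta_l=\sum_v\beta_{lv}$. For each $m$ with $\alpha_m\neq0$, the data
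\[
\alpha'_{lv}=\alpha_{lv}+\frac{\alpha_{lm}\alpha_{mv}}{\alpha_m},\qquad
\beta'_{lv}=\beta_{lv}+\frac{\alpha_{lm}\beta_{mv}}{\alpha_m}
\]
satisfy the hypotheses of (ii) on $V\setminus\{m\}$. Let $\Theta$ consist of all the functions that the induction hypothesis supplies for these data, together with the ratios $\beta_l/\alpha_l$ in which both terms are nonzero. Then, for each $l$, either $\alpha_l\ll\beta_l/h$ or $\beta_l/h\ll\alpha_l$, and the set $\{\theta\in\Theta:\theta\ll h\}$ determines which is the case.

If $\alpha_l\ll\beta_l/h$ for all $l$, the chain is absorbed at its first step with probability tending to one. Thus $\pi_{la}=\beta_{la}/\beta_l+o(1)$, which has a limit. Otherwise, eliminate the first $m$ with $\beta_m/h\ll\alpha_m$. Since $w_m\sim\alpha_m$ and $w_{lm}\sim\alpha_{lm}$, formula \eqref{elim} gives $w'_{lv}\sim\alpha'_{lv}+\beta'_{lv}/h$. The claim for $l\ne m$ follows by induction. The claim for $m$ follows from \eqref{back}, because $w_{mv}/w_m\to\lim\alpha_{mv}/\alpha_m$.
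\end{proof}

\section{Time scales and the distribution at an exponential time.}\label{expo}

Take $V=\{1,\dots,M\}$. For a subset $\cE'\subseteq\cE$ and each edge $a=(l,m)$, put
\begin{equation}\label{data}
\alpha_{la}=P_a\quad\text{if }a\in\cE',\qquad\qquad
\alpha_{lm}=P_a,\quad\beta_{la}=P_a\tau_a\quad\text{if }a\notin\cE',
\end{equation}
and let all the other entries be zero. Collect the functions supplied by Lemma~\ref{alg}(ii) for all choices of $\cE'$, together with all the $\tau_a$. This is a finite subset of $\cB\setminus\{0\}$, so all ratios of its elements have limits. Group together the elements whose ratios have finite positive limits, keep one from each group, and arrange them as $\ft_1\ll\dots\ll\ft_{K-1}$. Put $\ft_0=0$ and $\ft_K=\infty$. We write $h\in W_k$ if $h$ is a positive function of $\eps$ with $\ft_{k-1}\ll h\ll\ft_k$.

From now on, fix an edge $a_0$ and put
\[
f(x,t)=\PP_x(Y_t=a_0),\qquad f_h(x,t)=\int_0^\infty e^{-s}f(x,t+hs)\,ds.
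\]
Thus $f_h(x,t)=\PP_x(Y_{t+\zeta}=a_0)$, where $\zeta$ is an independent exponential time with mean $h$. The total variation distance between the laws of $t+\zeta$ and $t'+\zeta$ is $1-e^{-|t-t'|/h}$, so
\begin{equation}\label{lip}
|f_h(x,t)-f_h(x,t')|\le|t-t'|/h.
\end{equation}

\begin{lemma}\label{abel}
(i) There are probability measures $\mu_{i,k}$ on $\cE$, not depending on the choice of $a_0$, such that $f_h(x,0)\to\mu_{i,k}(a_0)$ uniformly in $x\in S_i$ whenever $h\in W_k$.

(ii) If $h=c\,\ft_k$, where $c>0$ is a constant and $1\le k<K$, then $f_h(x,0)-f_h(x',0)\to0$ uniformly in $x,x'\in S_i$.
\end{lemma}

\begin{proof}
In both cases, each ratio $\tau_a/h$ has a limit in $[0,\infty]$. Call the edge $a$ slow if this limit is infinite. Put $\varphi(y,a)=\EE e^{-T(y,a)/h}$. For slow edges, $\varphi(y,a)\to0$ uniformly in $y$, by \eqref{spread}. Let $\psi(y,a)=0$ for slow edges and $\psi(y,a)=\varphi(y,a)$ for the others.

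Start the process at $x\in S_i$. Let $N$ be the index of the first sojourn that contains $\zeta$ or has a slow type, and let $Z$ be the type of this sojourn. Since $\zeta$ is memoryless, given $N\ge n$ and $\bX_n=y\in S_l$, the events
\[
\{\bX_{n+1}\in S_m,\ N>n\}\qquad\text{and}\qquad\{\bX_{n+1}\in S_m,\ N=n\}
\]
have the probabilities $P(y,a)\psi(y,a)$ and $P(y,a)(1-\psi(y,a))$, where $a=(l,m)$. Moreover, $Z=Y_\zeta$ unless the $N$th sojourn has a slow type and ends by the time $\zeta$. Therefore,
\[
\PP_x(Z\ne Y_\zeta)\le\max_{a\text{ slow}}\ \sup_y\varphi(y,a)\to0.
\]

Consider the measure $\sum_{n\ge0}\PP_x(N\ge n,\ \bX_n\in dy)$. It is finite, by the linear bound on the number of transitions in the proof of Lemma~\ref{wait}. Let $g_l$ be the mass of $S_l$, and write the restriction to $S_l$ as $g_l\nu_l$, where $\nu_l$ is a probability measure on $S_l$ (an arbitrary one if $g_l=0$). For each edge $a=(l,m)$, define
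\[
w_{lm}=\int P(y,a)\psi(y,a)\,\nu_l(dy),\qquad
w_{la}=\int P(y,a)(1-\psi(y,a))\,\nu_l(dy),
\]
and let all the other weights be zero. Then $w_l=1$ and $w_{la}>0$. Summing the one-step probabilities over $n$ gives
\[
g_m=\chi(m=i)+\sum_{l\in V}g_lw_{lm},\qquad \PP_x(Z=a)=g_lw_{la}\quad\text{for }a=(l,m).
\]
All the row sums of $(w_{lm})_{l,m\in V}$ are less than one, so the first system has a unique solution, namely the expected numbers of visits of the finite chain with weights $w$ started at $i$. Hence $\PP_x(Z=a)=\pi_{ia}$, and
\[
f_h(x,0)=\pi_{ia_0}+o(1).
\]

The weights depend on $x$, but their asymptotics do not. Indeed, by (a), there are three possibilities for an edge $a=(l,m)$.
\begin{itemize}
\item If $a$ is slow, then $w_{lm}=0$ and $w_{la}\sim P_a$.
\item If $\tau_a\ll h$, then (b) and the inequalities $u-u^2/2\le1-e^{-u}\le u$ give $1-\varphi(y,a)\sim\tau_a/h$ uniformly in $y$. Thus $w_{lm}\sim P_a$ and $w_{la}\sim P_a\tau_a/h$.
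\item If $\tau_a/h$ has a finite positive limit, fix $y_l\in S_l$. By (b) and (c), $\varphi(y,a)-\varphi(y_l,a)\to0$ uniformly in $y$. Also, $\varphi(y_l,a)$ stays away from $0$ by Jensen's inequality and away from $1$ by \eqref{spread}. Thus $w_{lm}\sim P_a\varphi(y_l,a)$ and $w_{la}\sim P_a(1-\varphi(y_l,a))$.
\end{itemize}
Part (ii) now follows from Lemma~\ref{alg}(i). If $h\in W_k$, the third possibility does not occur, and the set $\cE'$ of slow edges depends only on $k$. Then $w_{lv}\sim\alpha_{lv}+\beta_{lv}/h$ with the data \eqref{data}, and Lemma~\ref{alg}(ii) gives part (i) with $\mu_{i,k}(a)=\lim\pi_{ia}$.
\end{proof}

The strong Markov property of the chain, applied at the end of the sojourn containing $r$, gives, for $r,s\ge0$,
\begin{equation}\label{restart}
f(x,r+s)=\EE_x\big[\chi(\rho_r>s,\ Y_r=a_0)+\chi(\rho_r\le s)\,f(\hat X_r,s-\rho_r)\big].
\end{equation}

\begin{lemma}\label{window}
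If $h,h'\in W_k$, then $f_h(x,r)-f_{h'}(x,r)\to0$ uniformly in $x\in S$ and $r\ge0$. If $h\in W_1$, then $f_h(x,r)-f(x,r)\to0$ with the same uniformity.
\end{lemma}

\begin{proof}
Integrating \eqref{restart} against $h^{-1}e^{-s/h}ds$, we get
\[
f_h(x,r)=\EE_x\big[(1-e^{-\rho_r/h})\chi(Y_r=a_0)+e^{-\rho_r/h}f_h(\hat X_r,0)\big].
\]
By Lemma~\ref{wait}, on the event $\{Y_r=a\}$, the factor $e^{-\rho_r/h}$ tends in probability to $0$ if $\tau_a\gg h$ and to $1$ if $\tau_a\ll h$. Hence, by Lemma~\ref{abel}(i),
\[
f_h(x,r)=\chi(\tau_{a_0}\gg h)\,f(x,r)+\sum_{a=(l,m):\ \tau_a\ll h}\PP_x(Y_r=a)\,\mu_{m,k}(a_0)+o(1).
\]
Up to $o(1)$, the right-hand side is the same for all $h\in W_k$. For $k=1$, all the edges satisfy $\tau_a\gg h$.
\end{proof}

\section{A lemma on renewal equations.}\label{ren}

We use the following form of Wiener's theorem \cite[Theorem~9.3]{Ru}: \emph{if $H\in L^1(\mathbb R)$, $q\in L^\infty(\mathbb R)$, and $H*q=0$, then the support of the distributional Fourier transform $\hat q$ is contained in the zero set of $\hat H$.} In particular, if $\hat H$ vanishes only at the origin, then $q$ is a bounded polynomial, that is, a constant.

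\begin{lemma}\label{renewal}
Let $G_{ij}$, $1\le i,j\le M$, be measures on $[0,\infty)$ without atoms such that $\sum_jG_{ij}([0,\infty))\le1$. Let $p_i$ be bounded continuous functions on $(0,\infty)$ that are uniformly continuous on $[1,\infty)$ and satisfy
\begin{equation}\label{reneq}
p_i(s)=z_i(s)+\sum_j\int_0^sp_j(s-u)\,G_{ij}(du),\qquad s>1,
\end{equation}
where each $z_i$ has a finite limit at infinity. Then $p_i(s+d)-p_i(s)\to0$ as $s\to\infty$, for each $i$ and each $d>0$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, any sequence $s_n\to\infty$ has a subsequence along which each $p_i(s_n+\cdot)$ converges locally uniformly on $\mathbb R$ to a bounded continuous function $q_i$. It suffices to show that the $q_i$ are constant. By dominated convergence,
\[
q_i-\sum_jG_{ij}*q_j=z_i(\infty).
\]
Let $\Delta$ be the determinant of the matrix $\delta_0I-G$, computed in the commutative ring of finite signed measures under convolution. Convolving the system with the adjugate matrix shows that $\Delta*q_i$ is constant. Hence $H*q_i=0$, where $H$ is the convolution of $\Delta$ with the function $se^{-s^2}$. The latter function has integral zero, and its Fourier transform vanishes only at the origin.

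Let $\lambda\ne0$. A nonzero $G_{ij}$ is not carried by a countable set, so $|\hat G_{ij}(\lambda)|<G_{ij}([0,\infty))$. Thus $\sum_j|\hat G_{ij}(\lambda)|<1$ for every $i$, and therefore $\hat\Delta(\lambda)=\det(I-\hat G(\lambda))\ne0$. So $\hat H$ vanishes only at the origin, and $q_i$ is constant.
\end{proof}

\section{Proof of Theorem \ref{thm}.}\label{main}

It remains to show that the exponential time can be removed.

\begin{proposition}\label{taub}
Let $1\le k\le K$. If $h\in W_k$ and $t\gg\ft_{k-1}$, then $f(x,t)-f_h(x,t)\to0$ uniformly in $x\in S$.
\end{proposition}

The theorem follows at once. Given $t\in W_k$, choose $h\in W_k$ with $h\gg t$. By Proposition~\ref{taub}, inequality \eqref{lip}, and Lemma~\ref{abel}(i),
\[
f(x,t)=f_h(x,t)+o(1)=f_h(x,0)+o(1)=\mu_{i,k}(a_0)+o(1)
\]
uniformly in $x\in S_i$. The edge $a_0$ was arbitrary, and the pairs outside $\cE$ have probability zero.

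\begin{proof}[Proof of Proposition~\ref{taub}]
The case $k=1$ is contained in Lemma~\ref{window}. Assume the statement for some $k<K$, and put $\theta=\ft_k$. Corollary~\ref{cor} applies to this $\theta$. Since the sequence of values of $\eps$ is arbitrary, it suffices to prove the statement for $k+1$ along a subsequence.

\medskip
\noindent\emph{Step 1: a limit at the scale $\theta$.}
Let $x,s,s'$ depend on $\eps$, with $s,s'$ bounded away from zero and $s-s'\to0$. Choose $h\in W_k$ with $h\gg\theta|s-s'|$. The induction hypothesis and \eqref{lip} give
\[
f(x,\theta s)-f(x,\theta s')=f_h(x,\theta s)-f_h(x,\theta s')+o(1)\to0.
\]
Thus the functions $f(x,\theta\,\cdot)$ are asymptotically uniformly equicontinuous on each half-line $[c,\infty)$, $c>0$. By the Arzel\`a--Ascoli argument, for any choice of $x=x(\eps)$, each subsequence has a further subsequence along which they converge locally uniformly on $(0,\infty)$. The limit is uniformly continuous on each such half-line.

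Fix points $x_i\in S_i$, and pass to a subsequence along which $f(x_i,\theta\,\cdot)\to p_i$ for every $i$. Since
\[
f_{\theta/\lambda}(x,0)=\lambda\int_0^\infty e^{-\lambda s}f(x,\theta s)\,ds,\qquad\lambda>0,
\]
Lemma~\ref{abel}(ii) shows that every limit obtained from points $x(\eps)\in S_i$ has the same Laplace transform as $p_i$, and so equals $p_i$. Therefore,
\begin{equation}\label{conv}
f(x,\theta s)\to p_i(s)\quad\text{uniformly in }x\in S_i\text{ and locally uniformly in }s>0.
\end{equation}

\medskip
\noindent\emph{Step 2: the limit satisfies a renewal equation.}
Let $\eta$ be uniform on $[0,1]$ and independent of the process. Put $\xi=\eta+\rho_{\theta\eta}/\theta$, so that $\theta\xi$ is the first transition time after $\theta\eta$. By \eqref{restart}, for $s>1$,
\begin{equation}\label{pre}
f(x_i,\theta s)=\PP_{x_i}(Y_{\theta\eta}=a_0,\ \xi>s)+\EE_{x_i}\big[\chi(\xi\le s)\,f(\hat X_{\theta\eta},\theta(s-\xi))\big].
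\end{equation}
Pass to a subsequence along which, for every $i$, the law of $(Y_{\theta\eta},\xi)$ under $\PP_{x_i}$ converges weakly to a measure $\Gamma_i$ on the compact space $\cE\times[0,\infty]$.

The measure $\Gamma_i$ does not charge $\cE\times\{s\}$ for any $s\in[0,\infty)$. Indeed, suppose that $|\xi-s|<\delta$. Then either $s-2\delta<\eta<s+\delta$, or the time $r=\theta(s-2\delta)$ lies in $[\theta\eta,\theta\xi)$, in which case $\delta<\rho_r/\theta<3\delta$. So the mass in question is at most $3\delta+\gamma(\delta)$, which tends to zero with $\delta$ by Corollary~\ref{cor}.

We can therefore pass to the limit in \eqref{pre}. We use \eqref{conv} on the event $\{\xi\le s-\delta\}$, and the limiting probability of $\{s-\delta<\xi\le s\}$ vanishes as $\delta\downarrow0$. This gives \eqref{reneq} with
\[
z_i(s)=\Gamma_i(\{a_0\}\times(s,\infty]),\qquad
G_{ij}(du)=\sum_{l:\ (l,j)\in\cE}\Gamma_i(\{(l,j)\}\times du),\quad u<\infty.
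\]
The functions $z_i$ are bounded and monotone, so Lemma~\ref{renewal} applies.

\medskip
\noindent\emph{Step 3: shifts of order $\theta$ do not matter at times $t\gg\theta$.}
Let $x=x(\eps)\in S$ and $t\gg\theta$. Fix $d>0$ and $L\ge d$. Apply \eqref{restart} with $r=t-2L\theta$, first for $s=2L\theta$ and then for $s=(2L+d)\theta$. If $\rho_r/\theta>3L$, the two integrands coincide. If $\rho_r/\theta<L$, they are $f(\hat X_r,\theta u)$ and $f(\hat X_r,\theta(u+d))$ for some $u\in[L,2L]$. Hence, by \eqref{conv},
\[
\limsup_{\eps\downarrow0}|f(x,t+d\theta)-f(x,t)|\le\gamma(L)+\max_j\sup_{u\ge L}|p_j(u+d)-p_j(u)|.
\]
The right-hand side tends to zero as $L\to\infty$, by Corollary~\ref{cor} and Lemma~\ref{renewal}. Thus $f(x,t+d\theta)-f(x,t)\to0$ for each $d>0$.

By dominated convergence, $f_{R\theta}(x,t)-f(x,t)\to0$ for each constant $R>0$. This remains true if $R=R(\eps)$ tends to infinity slowly enough, and we may also require that $R\theta\in W_{k+1}$. By Lemma~\ref{window}, we can then replace $R\theta$ by any $h\in W_{k+1}$. This proves the statement for $k+1$.
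\end{proof}

\end{document}
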